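\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Simplicity of quasinormal modes]{Generic simplicity of the quasinormal modes of Kerr--de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all quasinormal frequencies of a subextremal Kerr--de Sitter black hole are simple, unless its mass and angular momentum lie on one of countably many real analytic curves. This holds for the wave equation, the Klein--Gordon equation of any fixed mass, and the separated Teukolsky equation of any spin. There is no restriction on the rotation, the multipole or the overtone. The main step is a general criterion which forces every analytic branch of the spectrum to pass over the Nariai limit, where the frequencies are explicit.
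\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models}

Petersen and Vasy \cite{PV}, extending \cite{BH,D1,V}, proved that linear waves on any subextremal Kerr--de Sitter black hole have expansions
\begin{equation}\label{eq:ringdown}
u=\sum_{j}\sum_{k=0}^{k_j}t_*^k\,e^{-i\sigma_jt_*}v_{jk}+\mbox{(exponentially decaying remainder)}.
\end{equation}
The $\sigma_j$ are the quasinormal frequencies. Positive powers of $t_*$ have to be allowed, because the frequencies solve a non-selfadjoint problem which may have Jordan blocks. The usual description of a ringing black hole omits these terms. It rests on the expectation that rotation removes the degeneracy due to spherical symmetry, and that any other degeneracy needs a fine tuning of the parameters. Our aim is to prove this.

There are two obstacles. For a fixed cosmological constant the family has only two parameters, which is too few for the standard argument that splits a multiple eigenvalue by a well chosen perturbation. One can try instead to follow the frequencies to a solvable limit. But without selfadjointness a whole branch of the spectrum may disappear to infinity in that limit, and then nothing is learned about it.

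Let $\Lambda>0$, $M>0$, $a\in\R$, and put
\[
h=\Lambda/3,\qquad \alpha=ha^2,\qquad \Xi=1+\alpha,\qquad \Delta=(r^2+a^2)(1-hr^2)-2Mr .
\]
The black hole is \emph{subextremal} if $\Delta$ has four distinct real zeros. The two largest, $0<r_e<r_c$, are the event and cosmological horizons. With $x=\cos\theta$, $\Delta_\theta=1+\alpha x^2$ and $\rho^2=r^2+a^2x^2$, the metric is
\[
g=\rho^2\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Big)
+\frac{\Delta_\theta\sin^2\theta}{\Xi^2\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2
-\frac{\Delta}{\Xi^2\rho^2}\big(dt-a\sin^2\theta\,d\phi\big)^2 .
\]
Let $y$ be the affine function of $r$ with $y(r_e)=-1$ and $y(r_c)=1$. The metric extends across both future horizons in the coordinates
\[
t_*=t-\int\frac{\Xi(r^2+a^2)y}{\Delta}\,dr,\qquad \phi_*=\phi-\int\frac{\Xi ay}{\Delta}\,dr .
\]

Both of our models lead to the same pair of ordinary differential equations. They contain a spin $s\in\frac12\Z$, a mass parameter $\nu\ge0$, an azimuthal number $m\in s+\Z$, the frequency $\omega$ and a separation constant $\lambda$. With $K=\Xi((r^2+a^2)\omega-am)-is\Delta'/2$ they read
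\begin{equation}\label{eq:R}
(\Delta R')'+\Big(\frac{K^2}{\Delta}+4is\Xi\omega r-(\nu+4s^2)hr^2\Big)R=\lambda R,
\end{equation}
\begin{multline}\label{eq:S}
-\big((1-x^2)\Delta_\theta S'\big)'+\nu\alpha x^2S\\
+\frac{\Xi^2}{\Delta_\theta}\Big(\frac{(m+sx)^2}{1-x^2}+a^2\omega^2(1-x^2)+2a\omega(sx-m)-\frac{4\alpha smx}{\Xi}\Big)S=\lambda S .
\end{multline}
The boundary conditions are
\begin{equation}\label{eq:bc}
R=\exp\Big(i\int\frac{yK}{\Delta}\,dr\Big)w(y),\qquad S=(1-x)^{|m+s|/2}(1+x)^{|m-s|/2}v(x),
\end{equation}
with $w,v\in C^\infty[-1,1]$.

\subsection*{Model A: The Teukolsky equation}

Take $\nu=2$ and any $s\in\frac12\Z$. Then (\ref{eq:R}), (\ref{eq:S}) is the separated Teukolsky equation \cite{STU}, which governs electromagnetic ($s=\pm1$) and gravitational ($s=\pm2$) perturbations. The radial function and separation constant of \cite{Ha} are $\Delta^{-s/2}R$ and $\lambda+s(1-\alpha)$. We call $\omega$ a quasinormal frequency if, for some $m$ and $\lambda$, both equations have non-zero solutions satisfying (\ref{eq:bc}). Equivalently,
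\[
F(\omega,\lambda)=G(\omega,\lambda)=0,
\]
where $F$ and $G$ are the radial and angular Wronskians, normalized as in the Appendix.

\subsection*{Model B: The wave and Klein--Gordon equations}

Fix $\mu\ge0$ and consider
\begin{equation}\label{eq:KG}
(\Box_g-\mu^2)u=0 .
\end{equation}
Separation of variables gives (\ref{eq:R}), (\ref{eq:S}) with $s=0$ and $\nu=3\mu^2/\Lambda$. For this model we work with the partial differential equation itself. Let $V(\omega)$ be the space of smooth solutions of (\ref{eq:KG}) on $\R_{t_*}\times[r_e,r_c]\times S^2_{\theta,\phi_*}$ which are annihilated by some power of $\partial_{t_*}+i\omega$. These are the generalized quasinormal modes of frequency $\omega$, with all azimuthal numbers taken together.

\subsection{Results}

Call a set of pairs $(M,a)$ \emph{negligible} if it is covered by countably many real analytic curves. Such a set is meagre and has Lebesgue measure zero.

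\begin{theorem}\label{thm:A}
Fix $\Lambda>0$ and $s\in\frac12\Z$. For all subextremal $(M,a)$ outside a negligible set, every quasinormal frequency $\omega$ of Model A is simple in the following sense. It arises from exactly one pair $(m,\lambda)$, and $R$ and $S$ are unique up to constant factors. Moreover, $\partial_\lambda G(\omega,\lambda)\ne0$, and if $\lambda(\cdot)$ is the resulting holomorphic branch of angular eigenvalues, then $F(\cdot,\lambda(\cdot))$ has a simple zero at $\omega$.
\end{theorem}

\begin{theorem}\label{thm:B}
Fix $\Lambda>0$ and $\mu\ge0$ in Model B.

(i) For all subextremal $(M,a)$ outside a negligible set, $\dim V(\omega)\le1$ for every $\omega\in\C$.

(ii) If $a=0$, then for all but countably many subextremal $M$, every non-zero $V(\omega)$ is an irreducible representation of $SO(3)$ on which $\partial_{t_*}=-i\omega$.
\end{theorem}

In particular, for the parameters in Theorem~\ref{thm:B} the expansion (\ref{eq:ringdown}) contains no positive powers of $t_*$ in the region $r_e\le r\le r_c$. The frequencies in \cite{PV} refer to a vector field $\partial_{t_*}+c\,\partial_{\phi_*}$ with $c$ constant. For fixed $m$ this only shifts $\omega$, so it does not affect the conclusion.

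Some curves must be excluded, as the line $a=0$ shows. We do not determine the exceptional set, and our proof does not cover $\Lambda=0$.

Section~\ref{sec:criterion} contains Theorem~\ref{thm:criterion}, which prevents branches of the spectrum from escaping to infinity. The idea is to sum, over the points of one branch, a holomorphic function with positive real part. By the maximum principle this sum cannot vanish at one parameter value unless it vanishes at all nearby ones. The function we use involves the separation constant as well as the frequency. In Section~\ref{sec:joint} we verify the hypotheses, with the Nariai limit $r_e=r_c$ as base point. Section~\ref{sec:modelA} computes the spectrum there and proves Theorem~\ref{thm:A}. For two values of $\mu$, one of which is $\mu=0$, the limiting spectrum has infinitely many double points. These are split in Section~\ref{sec:split}. Section~\ref{sec:pde} passes from the separated equations to $V(\omega)$.

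\subsection{Context}

Precise rigorous information on the frequencies is available in several asymptotic regimes. S\'a Barreto and Zworski \cite{SZ} described the large frequencies near the real axis for $a=0$. Dyatlov \cite{D2} did so in horizontal strips for small $a$, and found a Zeeman-like splitting of the multiplets. For small $\Lambda M^2$, Hintz and Xie \cite{HX} and Hintz \cite{Hi} showed that the shallow frequencies approach those of de Sitter space. We know of no earlier simplicity result for the whole spectrum of a rotating black hole.

Double frequencies, called exceptional points, have recently been much studied in the physics literature, see \cite{Mo,YBF} and, for Kerr--de Sitter, \cite{ROGB}. Nakamoto and Oshita \cite{NO} found lines of such points for massive fields. Our theorems show that exceptional points cannot fill a set of positive area, however high the overtone.

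Generic simplicity of resonances under infinite-dimensional families of perturbations is due to Klopp and Zworski \cite{KZ}, see also \cite{BP}. For finite-dimensional families one usually proves simplicity in a limiting regime and spreads it by analyticity. This is done in \cite{HJ} for Laplacians on triangles and in \cite{NNS} for finite Birman--Schwinger matrices. Theorem~\ref{thm:criterion} is what makes such an argument possible for our infinite, non-selfadjoint spectrum.

Plurisubharmonic functions were used to study resonances by Christiansen \cite{Ch}. J\'ez\'equel \cite{J} used analyticity to bound the number of Schwarzschild--de Sitter frequencies. The limiting frequencies in Section~\ref{sec:modelA} are well known \cite{CL,NMLC}, and \cite{NMLC} uses monodromy to expand around them.

\section{A criterion for generic non-degeneracy}\label{sec:criterion}

We use standard facts about analytic sets from \cite{Chirka}, in particular Remmert's proper mapping theorem. A subset of $\C^d$ is called \emph{thin} if it is covered by countably many complex submanifolds of dimension less than $d$. A holomorphic image of an analytic set of dimension less than $d$ is thin. Thin subsets of $\C$ are countable. The real points of a thin subset of $\C^2$ lie on countably many real analytic curves, because a non-zero holomorphic function cannot vanish on an open subset of $\R^2$.

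Let $\Omega\subset\C^d$ be a domain containing $0$, and let $X$ be an analytic subset of $\C^2\times\Omega$. We write its points as $(z,\lambda,p)$ and its fiber over $p$ as $X_p$. We assume that there are a ball $U\subset\Omega$ centered at $0$, a polynomial $Q(z,\lambda)$ and constants $c,C>0$ such that:

\begin{itemize}
\item[(H1)] The projection $X\to\C\times\Omega$, $(z,\lambda,p)\mapsto(z,p)$, is proper.
\item[(H2)] For $p\in U$ we have $\Re Q-3|\Im Q|\ge c(1+|z|^2)$ on $X_p$.
\item[(H3)] For $p\in U$ and $t>0$, at most $C(1+t)^6$ points of $X_p$ have $|z|\le t$.
\end{itemize}

In the applications $X$ is the spectrum, and the set $Y$ below describes a degeneracy.

\begin{theorem}\label{thm:criterion}
Assume (H1)--(H3). Let $k\ge2$ and let $Y\subset\C^k\times\Omega$ be an analytic set which is mapped properly into $X$ by the coordinate projection to $\C^2\times\Omega$. Suppose that $Y$ has dimension less than $d$ at each of its points with $p=0$. Then the projection of $Y$ to $\Omega$ is thin.
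\end{theorem}

The hypothesis on $Y$ holds in particular if $Y$ has no points over $p=0$. Some condition like (H2) is needed. The set $X=Y=\{\lambda=0,\ pe^z=1\}$ satisfies (H1) and (H3) and has no point over $0$, but it has points over every $p\neq0$.

\begin{proof}
By (H1) the image $Z$ of $X$ in $\C\times\Omega$ is analytic. The set $E=\{p:\C\times\{p\}\subset Z\}$ is an intersection of analytic sets, hence analytic. By (H3) it is disjoint from $U$. So $E$ is thin and $\Omega'=\Omega\setminus E$ is connected. From now on we work over $\Omega'$.

The fibers $Z_p$ are discrete. Compact analytic subsets of affine space are finite, so the proper maps $Y\to X\to Z$ have finite fibers. Thus $X_p$ and $Y_p$ are discrete, and $\dim Y\le d$. It suffices to show that $Y$ has no irreducible component of dimension $d$.

Suppose that it has one, and let $X'\subset X$ and $Z'\subset Z$ be its images. They are non-empty analytic sets of pure dimension $d$. By assumption they have no points over $p=0$.

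\emph{Step 1: $X'$ has no points over $U$.} Near each $\xi\in X'$ the projection to $\Omega'$ is a finite branched covering. Let $n(\xi)\ge1$ be its degree at $\xi$, and define
\[
T(p)=\sum_{\xi\in X'_p}n(\xi)\,\Re\big(Q(\xi)^{-4}\big),\qquad p\in U .
\]
By (H2), $|\arg Q|\le\arctan\frac13<\pi/8$, so every term is strictly positive.

Any finite set of points $\xi\in X'_p$ splits into $\sum n(\xi)$ distinct points over suitable nearby parameters. Hence (H3) also holds for $X'$ with these multiplicities. Together with (H2) this gives
\begin{equation}\label{eq:sum}
\sup_{p\in U}\sum_{\xi\in X'_p}n(\xi)\,|Q(\xi)|^{-7/2}<\infty .
\end{equation}

We claim that $-T$ is continuous and plurisubharmonic. Let $\chi$ be a smooth function on $\C$ with $\chi(\tau)=0$ for $|\tau|\le2$ and $\chi(\tau)=1$ for $|\tau|\ge3$. Let $\psi_0$ be smooth, radial and subharmonic, zero for $|\tau|\le1$, harmonic for $|\tau|\ge4$, and with positive Laplacian for $2\le|\tau|\le3$. If $C_1$ is large, then
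\[
\psi(\tau)=-\chi(\tau)\Re\tau+C_1\psi_0(\tau)
\]
is subharmonic. It vanishes for $|\tau|\le1$. Since $\psi_0$ grows logarithmically, $|\psi(\tau)+\Re\tau|\le C|\tau|^{7/8}$ on $\C$. For $\eta>0$ put
\[
T_\eta(p)=\sum_{\xi\in X'_p}n(\xi)\,\eta\,\psi\big(\eta^{-1}Q(\xi)^{-4}\big).
\]
Only points with $|z|\le C_\eta$ contribute. By (H1), $T_\eta$ is therefore locally a finite sum of traces, under branched coverings, of a continuous plurisubharmonic function. Such a trace is continuous, and plurisubharmonic off the branch locus, hence everywhere. By (\ref{eq:sum}), $|T_\eta+T|\le C\eta^{1/8}$ on $U$. This proves the claim.

Now $-T\le0$ and $T(0)=0$. The maximum principle gives $T=0$ on $U$, so $X'_p$ is empty for $p\in U$.

\emph{Step 2: $Z'$ is empty.} This is a classical argument of Hartogs. Let $W$ be the interior of $\{p\in\Omega':Z'_p=\emptyset\}$. By Step 1 it is non-empty, so it suffices to show that $W$ is closed in $\Omega'$.

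Let $p_1\in\overline W\cap\Omega'$. Choose $z_1$, $\delta>0$ and a ball $U_1\ni p_1$ such that $Z'$ does not meet $\{|z-z_1|<\delta\}\times U_1$. In the convex domain $\C\times U_1$, the hypersurface $Z'$ is the zero set of a holomorphic function $\Phi$. Expand
\[
1/\Phi(z,p)=\sum_jc_j(p)(z-z_1)^j .
\]
The functions $j^{-1}\log|c_j|$ are plurisubharmonic and locally uniformly bounded above on $U_1$. They tend to $-\infty$ on the open set $W\cap U_1$, where $1/\Phi$ is entire in $z$. So no subsequence converges in $L^1_{\rm loc}$. By \cite[Theorem 4.1.9]{Ho} they tend to $-\infty$ on all of $U_1$. Hence $1/\Phi(\cdot,p)$ is entire for every $p\in U_1$, and $U_1\subset W$.

Thus $Z'$ is empty, which is a contradiction.
\end{proof}

\section{The joint spectrum}\label{sec:joint}

We first choose parameters in which the Nariai limit is an interior point. For fixed $\nu$, equations (\ref{eq:R})--(\ref{eq:bc}) are invariant under a change of the unit of length. So we may let $\Lambda$ vary and normalize $r_e=1-\eps$, $r_c=1+\eps$. Put
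\[
r=1+\eps y,\qquad a=\eps b,\qquad \omega=i\eps z,\qquad p=(\eps,b).
\]
Comparing coefficients gives $\Delta=\eps^2D$, where
\begin{equation}\label{eq:param}
D=(1-y^2)q,\qquad q=hr(r+2)-\frac{a^2}{1-\eps^2},\qquad h=\frac{1-a^2/(1-\eps^2)}{3+\eps^2+a^2},
\end{equation}
and $M=h(1-\eps^2)+a^2/(1-\eps^2)$.

Let $\mathcal P$ be the set of $p\in\R^2$ such that $|\eps|<1$ and $q>0$ at $r=1-|\eps|$. Its points with $\eps>0$ correspond exactly to the subextremal black holes. The set $\mathcal P$ contains $(-1,1)\times\{0\}$ and is preserved when $|b|$ is decreased, so it is connected. For a prescribed value of $\Lambda$, the black hole parameters are $\sqrt{3h/\Lambda}\,(M,a)$, a real analytic function of $p$. Therefore thin sets of $p$ give negligible sets of black holes.

Let $\Omega\subset\C^2$ be a connected open neighborhood of $\mathcal P$ on which the denominators in (\ref{eq:param}) do not vanish, and $\Re q>0$, $\Re\Delta_\theta>0$ for $y,x\in[-1,1]$.

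We have $K=i\eps\kappa$ with
\[
\kappa=\Xi\big((r^2+a^2)z+ibm\big)-sD'/2,
\]
where the prime now denotes $d/dy$. The substitution (\ref{eq:bc}) becomes $R=\exp(-\int y\kappa D^{-1}dy)\,w$. It turns (\ref{eq:R}) into $Lw=\lambda w$, where
\begin{equation}\label{eq:L}
Lw=(Dw')'-2y\kappa w'-\Big((y\kappa)'+\frac{\kappa^2}{q}+4s\Xi\eps zr+(\nu+4s^2)hr^2\Big)w .
\end{equation}
Likewise (\ref{eq:bc}) turns (\ref{eq:S}) into an equation $Av=\lambda v$. The operators $L$ and $-A$ have the form (\ref{eq:class}) considered in the Appendix, with leading coefficients $(1-y^2)q$ and $(1-x^2)\Delta_\theta$. Their indices are, respectively,
\begin{equation}\label{eq:gamma}
\gamma_\pm=\kappa/q\,\big|_{y=\pm1}\qquad\mbox{and}\qquad|m\pm s| .
\end{equation}
Their coefficients are holomorphic in all variables away from the zeros of $q$ and $\Delta_\theta$. This includes $\eps=0$.

Let $F(z,\lambda,p)$ and $G(z,\lambda,p)$ be the Wronskians of $L-\lambda$ and $\lambda-A$ given by Lemma~\ref{lem:frob}. The \emph{joint spectrum} is the analytic set
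\[
X^m=\{F=G=0\}\subset\C^2\times\Omega .
\]

\begin{proposition}\label{prop:H}
For all $s$, $\nu$ and $m$, the set $X^m$ satisfies (H1)--(H3), with $Q=17\lambda+z^2+C_0$ for a suitable constant $C_0$.
\end{proposition}

The hypotheses then also hold, with $d=1$, for the restriction of $X^m$ to the component of $\Omega\cap\{b=0\}$ containing $0$. We call this component the \emph{static slice}.

\begin{proof}
(H1): Let $(z,p)$ range over a small compact neighborhood of a given point. Choose $\tau>0$ so small that $\Re q>0$ on and inside the ellipse $y=\cos(\vartheta+i\tau)$, $\vartheta\in\R/2\pi\Z$. By Lemma~\ref{lem:frob}, a smooth solution $w\ne0$ of $Lw=\lambda w$ is holomorphic there. Its restriction $W(\vartheta)$ to the ellipse satisfies
\[
(qW')'+B_1W'+B_0W=\lambda W
\]
with uniformly bounded $B_0$ and $B_1$. Normalize $\|W\|_{L^2}=1$. Then
\[
\lambda=-\int q|W'|^2d\vartheta+O(1+\|W'\|_{L^2}),
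\]
so $\Re\lambda\le C-c|\lambda|$. The same argument for $Av=\lambda v$ gives $\Re\lambda\ge c|\lambda|-C$. Hence $\lambda$ is bounded, which proves (H1).

For the other two properties we use the Hardy space $\mathcal H$ of the bidisc $|y|,|x|<\varrho$, with the $L^2$ norm of the torus $|y|=|x|=\varrho$. The operators $N_y=y\partial_y$ and $N_x=x\partial_x$ are diagonal in the orthogonal basis $y^nx^j$, $n,j\ge0$. Put $H=N_y^2+N_x^2+|z|^2$.

On the torus, $L$ and $A$ are polynomials of degree at most two in $(N_y,z)$ and $(N_x,z)$, with coefficients which are continuous in $(y,p)$ and $(x,p)$. At $p=0$ we have $q=1$ and $\kappa=z+sy$, and the terms of degree two are
\[
-(N_y+z)^2+y^{-2}N_y^2\qquad\mbox{and}\qquad N_x^2-x^{-2}N_x^2 .
\]
Given $\delta>0$, choose first $\varrho$ large and then the ball $U$ small. Then for $p\in U$ the functions $q$ and $\Delta_\theta$ have no zeros in the closed disc of radius $\varrho$, and
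\begin{equation}\label{eq:rel}
\|(L+(N_y+z)^2)u\|+\|(A-N_x^2)u\|\le\delta\|Hu\|+C\|u\|
\end{equation}
for all $z\in\C$ and all $u$ in the domain of $H$.

(H2): Let $(z,\lambda)\in X^m_p$ and $u=w(y)v(x)$. This function is holomorphic on the closed bidisc, and $Lu=Au=\lambda u$. Square (\ref{eq:rel}) and expand $u$ in monomials. This shows that there is a pair $(n,j)$ with
\begin{equation}\label{eq:nj}
|(n+z)^2+\lambda|\le2\delta H_{nj}+2C,\qquad|\lambda-j^2|\le2\delta H_{nj}+2C,
\end{equation}
where $H_{nj}=n^2+j^2+|z|^2$. If $H_{nj}\le4C/\delta$, then $z$ and $\lambda$ are bounded. Otherwise (\ref{eq:nj}) gives
\begin{equation}\label{eq:cone}
|(n+z)^2+j^2|\le5\delta H_{nj},\qquad|\lambda-j^2|\le3\delta H_{nj}.
\end{equation}

Consider (\ref{eq:cone}) for arbitrary real $n,j$ and with $\delta=0$. Then $z=-n\pm ij$ and $\lambda=j^2$, so
\[
Q_1:=17\lambda+z^2=16j^2+n^2\mp2inj .
\]
Since $16j^2+n^2\ge8|nj|$, we get $\Re Q_1-3|\Im Q_1|\ge\frac14\Re Q_1\ge H_{nj}/8$. By homogeneity and compactness there is an absolute constant $\delta\in(0,\frac14)$ for which (\ref{eq:cone}) implies $\Re Q_1-3|\Im Q_1|\ge H_{nj}/10$. Fix this $\delta$. A large constant $C_0$ takes care of the bounded pairs $(z,\lambda)$, and (H2) follows.

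(H3): Let $P(z)=A-L$, acting from the domain of $H$ to $\mathcal H$. For $z=z_0>0$ we have $(N_y+z_0)^2+N_x^2\ge H$. By (\ref{eq:rel}) and a Neumann series, $P(z_0)$ is invertible for a fixed large $z_0$, and $(1+N_y^2+N_x^2)P(z_0)^{-1}$ is bounded uniformly in $p\in U$.

The difference $P(z)-P(z_0)$ is a first order operator which is quadratic in $z$, and $(1+N_y^2+N_x^2)^{-1/2}$ belongs to the Schatten class $\mathcal S_3$. Hence
\[
\|P(z)P(z_0)^{-1}-I\|_{\mathcal S_3}\le C(1+|z|)^2 .
\]
The regularized determinant $\det_3(P(z)P(z_0)^{-1})$ is therefore entire in $z$, equals $1$ at $z_0$, and is bounded by $\exp(C(1+|z|)^6)$, see \cite[Chapter 9]{Si}. Its order of vanishing at $z$ is at least $\dim\ker P(z)$. This in turn is at least the number of $\lambda$ with $(z,\lambda)\in X^m_p$, because the corresponding products $wv$ are eigenvectors of $A$ with distinct eigenvalues. Jensen's formula gives (H3).
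\end{proof}

\section{The Nariai limit and Model A}\label{sec:modelA}

The next two results hold for both models. Define
\begin{equation}\label{eq:f}
f_m=\frac{G_\lambda\,(F_zG_\lambda-F_\lambda G_z)}{\Gamma(1+\gamma_+)\Gamma(1+\gamma_-)},
\end{equation}
with $\gamma_\pm$ from (\ref{eq:gamma}). This function is holomorphic on $\C^2\times\Omega$.

\begin{lemma}\label{lem:nariai}
Over $\eps=0$, the set $X^m$ consists of the points
\begin{equation}\label{eq:nariai}
\lambda=\ell(\ell+1)-s^2,\qquad z+ibm=-n-\tfrac12\pm\beta_\ell ,
\end{equation}
where $\ell-\max(|m|,|s|)$ and $n$ are non-negative integers and
\[
\beta_\ell^2=\tfrac14-\tfrac13\nu+\tfrac23s^2-\ell(\ell+1).
\]
At all these points $G_\lambda\ne0$, and for fixed $b$ the value of $z$ determines $\lambda$. Over $p=0$ we have $f_m\ne0$ on $X^m$, except at the following points of Model B, where $m=\lambda=0$ and $F$ has a double zero in $z$:
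\begin{equation}\label{eq:double}
\nu=0,\quad z=-1,-2,\ldots;\qquad\qquad\nu=\tfrac34,\quad z=-\tfrac12,-\tfrac32,\ldots
\end{equation}
\end{lemma}

\begin{proof}
At $\eps=0$ we have $a=0$, $h=1/3$, $q=1$ and $\kappa=\zeta+sy$, where $\zeta=z+ibm$. Both equations are then covered by Lemma~\ref{lem:hyp}.

For the angular equation put $\ell_0=\max(|m|,|s|)$ and $\beta^2=\frac14+s^2+\lambda$. Up to a non-vanishing factor, $G$ equals $1/(\Gamma(\ell_0+\frac12+\beta)\Gamma(\ell_0+\frac12-\beta))$. Its zeros are the values of $\lambda$ in (\ref{eq:nariai}). They are simple, and $G_z=0$.

For the radial equation,
\[
R=(1-y)^{(\zeta+s)/2}(1+y)^{(\zeta-s)/2}e^{sy}w,
\]
and the constant $e$ in Lemma~\ref{lem:hyp} is $\lambda+(\nu+4s^2)/3$. At $\lambda=\ell(\ell+1)-s^2$ we find that $F$ is a non-vanishing multiple of
\[
\frac1{\Gamma(\zeta+\frac12+\beta_\ell)\,\Gamma(\zeta+\frac12-\beta_\ell)} .
\]
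This gives (\ref{eq:nariai}).

In Model A, $\beta_\ell^2<0$ for all $\ell\ge|s|$. In Model B, $\beta_\ell^2<0$ unless $\ell=0$ and $\nu\le3/4$. So $|\Im\zeta|=|\Im\beta_\ell|$ is strictly increasing in $\ell$, and $\zeta$ determines $\ell$.

If $\beta_\ell^2<0$, the zeros of $F$ are simple and the numbers $\gamma_\pm=\zeta\pm s$ are not real. If $s=\ell=0$ and $0<\nu<3/4$, then $0<\beta_0<1/2$, so the zeros are simple and are not integers. For $\nu=0$ there is a simple zero at $z=0$, where $\gamma_\pm=0$. In all these cases $f_m\ne0$. The remaining zeros are those in (\ref{eq:double}), and they are double.
\end{proof}

\begin{proposition}\label{prop:distinct}
For $p$ outside a thin subset of $\Omega$, each $z\in\C$ admits at most one pair $(m,\lambda)$ with $(z,\lambda)\in X^m_p$. On the static slice, for all but countably many $\eps$, each $z$ and $m$ admit at most one such $\lambda$.
\end{proposition}

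\begin{proof}
There are countably many pairs $m,m'$. For each of them consider
\[
Y^{m,m'}=\{(z,\lambda,\lambda',p):\ (z,\lambda,p)\in X^m,\ (z,\lambda',p)\in X^{m'}\}.
\]
By (H1) for $X^{m'}$, this set projects properly into $X^m$.

Let $m\ne m'$. By (\ref{eq:nariai}), on $Y^{m,m'}\cap\{\eps=0\}$ each of $z+ibm$, $z+ibm'$, $\lambda$ and $\lambda'$ takes only countably many values. So this intersection is countable. It follows that $Y^{m,m'}$ has dimension at most one at its points over $p=0$. By Theorem~\ref{thm:criterion} its projection to $\Omega$ is thin.

Let $m=m'$, and let $Y$ be the union of those irreducible components of $Y^{m,m}$ which are not contained in $\{\lambda=\lambda'\}$. At a point of $Y^{m,m}$ over $p=0$, Lemma~\ref{lem:nariai} gives $\lambda=\lambda'$ and $G_\lambda\ne0$. By the implicit function theorem, $\lambda=\lambda'$ at all nearby points of $Y^{m,m}$. Hence $Y$ has no point over $0$, and Theorem~\ref{thm:criterion} applies again. This argument also works on the static slice.
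\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:nariai}, the set $X^m\cap\{f_m=0\}$ has no point over $p=0$. By Theorem~\ref{thm:criterion} its projection to $\Omega$ is thin. Remove these sets for all $m$, together with the thin set of Proposition~\ref{prop:distinct}.

For the remaining $p\in\mathcal P$ with $\eps>0$, each frequency $\omega=i\eps z$ comes from one pair $(m,\lambda)$, and $f_m\ne0$ there. Thus $\gamma_\pm$ are not negative integers, and Lemma~\ref{lem:frob}(b) shows that $R$ and $S$ are unique up to constants. Also $G_\lambda\ne0$, and
\begin{equation}\label{eq:total}
\frac{d}{dz}F(z,\lambda(z))=\frac{F_zG_\lambda-F_\lambda G_z}{G_\lambda}\ne0 .
\end{equation}
This proves the theorem.
\end{proof}

\section{Splitting of the double frequencies for Model B}\label{sec:split}

\begin{proposition}\label{prop:B}
In Model B, for $p$ outside a thin subset of $\Omega$, we have $f_m\ne0$ on $X^m_p$ for all $m$. The same holds on the static slice for all but countably many $\eps$.
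\end{proposition}

Only the points (\ref{eq:double}) need attention. For $b=0$ the angular equation is Legendre's equation. So near these points $X^0\cap\{b=0\}$ is given by $\lambda=0$ and $F(z,0,(\eps,0))=0$.

\begin{lemma}\label{lem:split}
Let $(\nu,z_*)$ be one of the pairs in (\ref{eq:double}). For small complex $\eps\ne0$, the function $F(\cdot,0,(\eps,0))$ has two simple zeros near $z_*$, and at these zeros $\gamma_\pm$ are not negative integers.
\end{lemma}

\begin{proof}
Counted with multiplicity there are two zeros $z_*+\delta_1$ and $z_*+\delta_2$, and $\delta_1+\delta_2$ is holomorphic in $\eps$. The operator (\ref{eq:L}) is invariant under $(y,\eps)\mapsto(-y,-\eps)$, so $F$ is even in $\eps$. Therefore
\begin{equation}\label{eq:even}
\delta_1+\delta_2=O(\eps^2).
\end{equation}

Put $\xi=r-1$ and $\Theta=r(r+2)=3+4\xi+\xi^2$. Since $h=1/(3+\eps^2)$, equation (\ref{eq:R}) reads
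\begin{equation}\label{eq:static}
\big((\xi^2-\eps^2)\Theta R'\big)'+\Big(\nu r^2-\frac{\eps^2(3+\eps^2)^2z^2r^4}{(\xi^2-\eps^2)\Theta}\Big)R=0,
\end{equation}
and (\ref{eq:gamma}) gives
\begin{equation}\label{eq:gpm}
\gamma_\pm=z\big(1\pm\tfrac23\eps\big)+O(\eps^2).
\end{equation}
Let $\mathcal M(z,\eps)\in SL(2,\C)$ be the monodromy of (\ref{eq:static}) along a small fixed circle around $\xi=0$. If $F=0$, then (\ref{eq:static}) has a solution which equals $(\xi-\eps)^{\gamma_+/2}(\xi+\eps)^{\gamma_-/2}$ times a function holomorphic on the closed disc. Hence
\begin{equation}\label{eq:trace1}
\operatorname{tr}\mathcal M=2\cos\pi(\gamma_++\gamma_-)\qquad\mbox{whenever }F=0 .
\end{equation}

We now compute the trace by perturbation theory on the circle. At $\eps=0$ the Frobenius method gives a solution
\[
R_0=1\quad(\nu=0),\qquad R_0=\xi^{-1/2}\big(1+\tfrac12\xi-\tfrac{11}{48}\xi^2+\ldots\big)\quad(\nu=\tfrac34).
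\]
We take the circle so small that $R_0$ has no zeros on or inside it. In both cases $R_0$ has the multiplier $\iota=e^{2\pi iz_*}=\pm1$. A second solution is $R_1=R_0\int(\xi^2\Theta R_0^2)^{-1}d\xi$. In this basis
\[
\mathcal M(z,0)=\iota\begin{pmatrix}1&2\pi ic_1\\0&1\end{pmatrix},\qquad c_1=\Res_{\xi=0}\frac1{\xi^2\Theta R_0^2}.
\]
Write (\ref{eq:static}) as a system for $(R,(\xi^2-\eps^2)\Theta R')$. The coefficient of $\eps^2$ in its matrix is
\[
\mathcal A_1=\frac1{\xi^2\Theta}\begin{pmatrix}0&\xi^{-2}\\9z^2r^4&0\end{pmatrix}.
\]
Let $\mathcal Y$ be the fundamental matrix formed from $R_0$ and $R_1$. It has determinant one. Variation of constants gives
\[
\mathcal M(z,\eps)=\mathcal M(z,0)\Big(I+\eps^2\oint\mathcal Y^{-1}\mathcal A_1\mathcal Y\,d\xi+O(\eps^4)\Big).
\]
The integral has trace zero, and its lower left entry is $2\pi ic_2(z)$, where
\[
c_2(z)=\Res_{\xi=0}\Big(\frac{9z^2r^4R_0^2}{\xi^2\Theta}-\Theta R_0'^2\Big).
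\]
Consequently
\begin{equation}\label{eq:trace2}
\operatorname{tr}\mathcal M=\iota\big(2-4\pi^2c_1c_2(z)\eps^2+O(\eps^4)\big).
\end{equation}
Comparing (\ref{eq:trace1}) with (\ref{eq:trace2}) and using (\ref{eq:gpm}), we get
\begin{equation}\label{eq:delta}
\delta_k^2=c_1c_2(z_*)\eps^2+o(\eps^2),\qquad k=1,2 .
\end{equation}

To find the residues, note that $r^4/\Theta=\frac13(1+\frac83\xi+\frac{19}9\xi^2+\ldots)$. For $\nu=0$ this gives
\[
c_1=-\tfrac49,\qquad c_2=8z^2 .
\]
For $\nu=\frac34$ we have $R_0^2=\xi^{-1}(1+\xi-\frac5{24}\xi^2+\ldots)$ and $R_0'^2=\xi^{-3}(\frac14-\frac14\xi+\frac{13}{32}\xi^2+\ldots)$, so
\[
c_1=\tfrac13,\qquad c_2=\tfrac{329}{24}z^2-\tfrac{15}{32}.
\]
Since $z_*^2\ge1/4$, we have $c_1c_2(z_*)\ne0$ in both cases. By (\ref{eq:even}) and (\ref{eq:delta}), $\delta_1\ne\delta_2$ for small $\eps\ne0$.

If $\nu=\frac34$, then $\gamma_\pm$ are close to a half-odd integer. If $\nu=0$, then
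\[
\gamma_\pm-z_*=\delta_k\pm\tfrac23z_*\eps+O(\eps^2).
\]
This is non-zero for small $\eps\neq0$, because $\delta_k^2/\eps^2\to-\frac{32}9z_*^2\ne\frac49z_*^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Let $Y=X^m\cap\{f_m=0\}$. By Lemma~\ref{lem:nariai}, its only points over $p=0$ are those in (\ref{eq:double}). On $b=0$ we have $G_z=0$, so Lemma~\ref{lem:split} shows that these points are isolated in $Y\cap\{b=0\}$. Hence $Y$ has dimension at most one there, and its restriction to the static slice has dimension zero there. Apply Theorem~\ref{thm:criterion} with $d=2$ and with $d=1$.
\end{proof}

\section{Generalized modes for Model B}\label{sec:pde}

It remains to show that the separated solutions account for all of $V(\omega)$. This needs an argument, since the angular operator is not selfadjoint.

Fix $p\in\mathcal P$ with $\eps>0$, and fix $m$. Let $L^2_m\subset L^2(S^2)$ be the subspace with azimuthal number $m$. On it, the left side of (\ref{eq:S}) defines the operator
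\[
\mathbf A(z)=\mathbf A_0+\mbox{(a smooth function of $x$, polynomial in $z$)},\qquad\mathbf A_0=-\operatorname{div}\Delta_\theta\operatorname{grad}.
\]
Here we use that $\Xi^2-\Delta_\theta^2$ is divisible by $1-x^2$. By elliptic regularity, the generalized eigenfunctions of $\mathbf A(z)$ are smooth. So they have the form $e^{im\phi_*}(1-x^2)^{|m|/2}v(x)$ with $v\in C^\infty[-1,1]$. If $\Psi$ is a smooth function on $[-1,1]\times S^2$ with azimuthal number $m$, then
\begin{equation}\label{eq:sep}
\rho^2(\Box_g-\mu^2)\big(e^{\eps zt_*}\Psi\big)=e^{\eps zt_*}\big(L(z)-\mathbf A(z)\big)\Psi .
\end{equation}

\begin{lemma}\label{lem:complete}
An element of $L^2_m$ which is annihilated by all Riesz projections $\Pi_\lambda$ of $\mathbf A(z)$ is zero.
\end{lemma}

\begin{proof}
The operator $\mathbf A_0$ is selfadjoint, non-negative, and has compact resolvent. As $\Delta_\theta\ge1$, its eigenvalues on $L^2_m$ grow at least quadratically. So there are $t_k\to\infty$ whose distances $d_k$ to its spectrum tend to infinity. On the circle $|\lambda|=t_k$,
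\[
\|(\mathbf A_0-\lambda)^{-1}\|\le C\big(d_k+|\lambda-t_k|\big)^{-1}.
\]
Since $\mathbf A(z)-\mathbf A_0$ is bounded, the Riesz projections of the two operators for this circle differ by $O(1/d_k)$ in norm. Those of $\mathbf A(z)$ therefore converge strongly to the identity.
\end{proof}

\begin{proposition}\label{prop:pde}
Let $\omega=i\eps z$, and let $V_m(\omega)$ be the subspace of $V(\omega)$ with azimuthal number $m$. If there is no $\lambda$ with $(z,\lambda)\in X^m_p$, then $V_m(\omega)=0$. If there is exactly one, and $f_m(z,\lambda,p)\ne0$, then $\dim V_m(\omega)=1$.
\end{proposition}

\begin{proof}
First let $(L(z)-\mathbf A(z))\Psi_0=0$, and suppose that $\Pi_\lambda\Psi_0\ne0$. This function takes values in a finite-dimensional space on which $\mathbf A(z)-\lambda$ is nilpotent. Apply the highest power of $\mathbf A(z)-\lambda$ which does not annihilate it, and take a non-zero component. The result is a smooth solution of $L(z)w=\lambda w$. Thus $(z,\lambda)\in X^m_p$.

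If there is no such $\lambda$, then $\Psi_0=0$ by Lemma~\ref{lem:complete}. So $\partial_{t_*}+i\omega$ is injective on $V_m(\omega)$, and $V_m(\omega)=0$.

In the second case, Lemma~\ref{lem:complete} gives $\Psi_0=\Pi_\lambda\Psi_0$. Since $G_\lambda\ne0$, parts (b) and (c) of Lemma~\ref{lem:frob} show that $\Pi_\lambda$ has rank one. Let $S_0$ span its range. Then $\Psi_0=w(y)S_0$, and $w$ is unique up to a constant by Lemma~\ref{lem:frob}(b). So the kernel of $\partial_{t_*}+i\omega$ in $V_m(\omega)$ is one-dimensional.

If $V_m(\omega)$ were larger, it would contain a function $e^{\eps zt_*}(\Psi_1+\eps t_*\Psi_0)$ with $\Psi_0\ne0$. Differentiating (\ref{eq:sep}) in $z$, we see that this means
\[
\big(L(z')-\mathbf A(z')\big)\big(\Psi_0+(z'-z)\Psi_1\big)=O((z'-z)^2).
\]
Let $\lambda(z')$ and $\Pi(z')$ be the holomorphic continuations of the simple eigenvalue $\lambda$ and of its projection. Put
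\[
w(z')=\big\langle\Pi(z')(\Psi_0+(z'-z)\Psi_1),S_0\big\rangle_{L^2(S^2)}\in C^\infty[-1,1].
\]
Then $w(z)\ne0$ and $(L(z')-\lambda(z'))w(z')=O((z'-z)^2)$. By Lemma~\ref{lem:frob}(c), $F(z',\lambda(z'))$ vanishes to second order at $z$. By the formula in (\ref{eq:total}), this contradicts $f_m\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The Fourier components in $\phi_*$ of an element of $V(\omega)$ lie in the spaces $V_m(\omega)$. Let $p$ lie outside the thin sets of Propositions~\ref{prop:distinct} and~\ref{prop:B}. By Proposition~\ref{prop:pde}, at most one of these spaces is non-zero, and it is one-dimensional. This proves (i).

On the static slice the same results give $\dim V_0(\omega)\le1$ for every $\omega$, for all but countably many $\eps$. The group $SO(3)$ acts on $V(\omega)$ and commutes with $\partial_{t_*}$. Expand in spherical harmonics. Each irreducible summand contributes one dimension to $V_0(\omega)$, so there is at most one summand. By Schur's lemma $\partial_{t_*}$ acts on it as a scalar, which must be $-i\omega$. This proves (ii).
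\end{proof}

\appendix

\section{Background}

We collect the facts about regular singular points which were used above. They are classical, see \cite[Chapter 5]{O}. We include the proofs because integer indices have to be allowed. Consider
\begin{equation}\label{eq:class}
\mathcal L=(1-y^2)q(y)\partial_y^2+B(y)\partial_y+C(y),
\end{equation}
where the coefficients are holomorphic in $y$ near $[-1,1]$ and in some parameters, and $q\ne0$ on $[-1,1]$. The \emph{indices} of $\mathcal L$ are
\[
\gamma_\pm=\mp\frac{B(\pm1)}{2q(\pm1)}-1 .
\]
The Frobenius exponents at $y=\pm1$ are $0$ and $-\gamma_\pm$.

\begin{lemma}\label{lem:frob}
There are solutions $w_\pm$ of $\mathcal Lw=0$, holomorphic at $y=\pm1$ and in the parameters, with $w_\pm(\pm1)=1/\Gamma(1+\gamma_\pm)$. Their Wronskian $\mathcal W$ at $y=0$ has the following properties.

(a) $\mathcal W=0$ if and only if $\mathcal Lw=0$ has a non-zero solution in $C^\infty[-1,1]$. Such a solution extends holomorphically to every convex neighborhood of $[-1,1]$ on which the coefficients are holomorphic and $q\ne0$.

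(b) If $\gamma_\pm$ are not negative integers, this solution is unique up to a constant.

(c) Let $\tau$ be one of the parameters, and suppose that $\gamma_\pm$ are not negative integers at $\tau=0$. If there are $w_0\ne0$ and $w_1$ in $C^\infty[-1,1]$ with $\mathcal L(\tau)(w_0+\tau w_1)=O(\tau^2)$, then $\mathcal W(\tau)=O(\tau^2)$.
\end{lemma}

\begin{proof}
Fix an endpoint, and write $\gamma=\gamma_\pm$ and $t=1\mp y$. For a solution $\sum c_jt^j$, the equation expresses $j(j+\gamma)c_j$ linearly in terms of $c_0,\ldots,c_{j-1}$. This recursion is solved by
\[
c_j=\frac{P_j}{j!\,\Gamma(1+\gamma+j)},\qquad P_0=1,
\]
where the $P_j$ are polynomials in $\gamma$ and in the Taylor coefficients of the normalized equation. The usual majorant estimate, started at an index $j>2|\gamma|$, gives convergence locally uniformly in the parameters. This defines $w_\pm$.

If $\gamma$ is not a negative integer, the second Frobenius solution is not smooth at $t=0$. So $w_\pm$ spans the solutions which are smooth there, and (b) follows.

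If $\gamma=-n$ is a negative integer, then $c_j=0$ for $j<n$, and $P_n$ is the obstruction to a power series solution with non-zero constant term. If $P_n\ne0$, the second solution contains $t^n\log t$, and $w_\pm$ again spans the smooth solutions. If $P_n=0$, then $w_\pm=0$ and all solutions are holomorphic at this endpoint. In that case $\mathcal W=0$, and a solution in $C^\infty[-1,1]$ exists, since the other endpoint always has a non-zero holomorphic solution. In every case smooth solutions are holomorphic at $\pm1$. This proves (a).

For (c), write $w_0=k_\pm w_\pm(0)$ with constants $k_\pm\ne0$, where the argument denotes $\tau$. The function $w_1-k_\pm\partial_\tau w_\pm(0)$ solves $\mathcal L(0)w=0$ and is smooth at $\pm1$, so it equals $k'_\pm w_\pm(0)$. Thus $w_0+\tau w_1=(k_\pm+\tau k'_\pm)w_\pm(\tau)+O(\tau^2)$ for both signs. Taking the Wronskian of these two expressions gives $\mathcal W(\tau)=O(\tau^2)$.
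\end{proof}

\begin{lemma}\label{lem:hyp}
Let $\gamma_\pm^2=(\zeta\pm s)^2$. In the equation
\[
\big((1-y^2)R'\big)'-\Big(\frac{(\zeta+sy)^2}{1-y^2}+e\Big)R=0
\]
substitute $R=(1-y)^{\gamma_+/2}(1+y)^{\gamma_-/2}w$. The Wronskian of the resulting equation is a non-vanishing multiple of $1/(\Gamma(a_+)\Gamma(a_-))$, where
\[
a_\pm=\tfrac12(1+\gamma_++\gamma_-)\pm\beta,\qquad\beta^2=\tfrac14+s^2-e .
\]
\end{lemma}

\begin{proof}
In the variable $t=(1-y)/2$ the equation for $w$ is hypergeometric, and
\[
w_+=\frac{{}_2F_1(a_+,a_-;1+\gamma_+;t)}{\Gamma(1+\gamma_+)},\qquad w_-=\frac{{}_2F_1(a_+,a_-;1+\gamma_-;1-t)}{\Gamma(1+\gamma_-)} .
\]
By Gauss's connection formula their Wronskian with respect to $t$ is
\[
-\frac{t^{-1-\gamma_+}(1-t)^{-1-\gamma_-}}{\Gamma(a_+)\Gamma(a_-)} .\qedhere
\]
\end{proof}

\end{document}
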